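\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Ball}{\mathbb B}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\mc}{\mathcal}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Gr}{Gr}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{The extension space conjecture fails for dense and for random vector configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu found a realizable oriented matroid of corank 3 whose extension space is disconnected. We show that this is the typical behavior. For each $d\ge3$, the dual of every sufficiently dense vector configuration in $\R^d$ has disconnected extension space. For $n$ equidistributed vectors in general position the number of components is $2^{\Theta(n^d)}$, which is the largest possible order. We also show that a random realizable oriented matroid has disconnected extension space with high probability whenever its corank is at least 3 and its rank exceeds an absolute constant.
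\end{abstract}

\section{Introduction}

The \emph{extension space} of an oriented matroid $M$ is the order complex of its one-element extensions by an element that is neither a loop nor a coloop, ordered by weak maps. If $M$ is realizable of rank $r$, the extensions that come from adding a vector to a fixed realization form an $(r-1)$-sphere. The \emph{extension space conjecture} predicted that the whole space has the homotopy type of this sphere.

The prediction is correct in rank at most 3 and in corank at most 2, by work of Sturmfels and Ziegler \cite{SZ93}. Mn\"ev and Richter-Gebert \cite{MR93} gave non-realizable oriented matroids with disconnected extension spaces. Liu \cite{Liu20} then refuted the conjecture with a realizable uniform example of corank 3. His example is an unspecified subconfiguration of a very large configuration concentrated near six directions, and the proof yields two components. He asked under which conditions, and by how much, the extension space can differ from the sphere. We show that density alone forces a difference, and we find the order of the logarithm of the number of components.

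\begin{thm}\label{main}
For every $d\ge3$ there are $\varepsilon,c>0$ with the following property. Let $V$ be a finite configuration of nonzero vectors in $\R^d$. Suppose that every spherical cap of radius $\varepsilon$ contains at least $m\ge1$ of their directions, counted with multiplicity. Then the extension space of the oriented matroid dual to that of $V$ has at least $2^{cm^d}$ connected components. In particular, it is disconnected.
\end{thm}

No general position is assumed, and there is no need to pass to a subconfiguration. For example, the theorem applies to the nonzero integer vectors in any large cube centered at the origin. The range $d\ge3$ is best possible by \cite{SZ93}. So is the exponent, since a uniform oriented matroid of corank $d$ on $n$ elements has only $2^{O(n^d)}$ uniform extensions. Our second theorem also allows the corank to grow.

\begin{thm}\label{random}
Let $M$ be the oriented matroid of $n$ independent standard Gaussian vectors in $\R^r$. The following hold with probability tending to 1 as $n\to\infty$.
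\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item If $d=n-r\ge3$ is fixed, the extension space of $M$ has $2^{\Theta(n^d)}$ components.
\item If $r=r(n)$ satisfies $r_0\le r\le n-3$, where $r_0$ is an absolute constant, the extension space of $M$ is disconnected.
\end{enumerate}
\end{thm}

Both proofs take Liu's theorem as an input, and $\varepsilon$ and $r_0$ depend on his example. We do not compute them, and part (b) leaves the ranks below $r_0$ undecided.

\paragraph{The generalized Baues problem}
By the Bohne--Dress theorem \cite[Thm.\ 7.32]{Zie95}, the space in Theorem~\ref{main} is the order complex of the proper zonotopal tilings of the zonotope generated by $V$. The generalized Baues conjecture for cubes (see \cite{Rei99}) therefore fails for every zonotope of dimension at least 3 whose edge directions are dense enough. Zonotopes with disconnected flip graphs were first constructed in \cite{Liu18}.

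\paragraph{Mutation graphs}
Gu and Knauer \cite{GK26} recently proved that the mutation graph on all uniform oriented matroids of rank $r$ on $n$ elements is disconnected for $r\ge7$ and $n\ge r+17$, and has $2^{\Omega(n^{r-8})}$ components for fixed $r\ge10$. Our setting differs in two ways. A realizable minor is held fixed, and a path may pass through arbitrary degenerations, and not only through mutations.

\vspace{12pt}

To prove Theorem~\ref{main}, we squeeze Liu's example into a thin rod and insert copies of the rod into a hyperplane arrangement. A copy cannot be straightened without first collapsing to a point. We arrange the copies so that the collapse of any one of them forces the collapse of the whole arrangement. About $m^d$ of the copies can be inserted or omitted independently, and each choice gives a different component. The idea of isolating a component by making degenerations spread goes back to \cite{MR93}, and sliding one hyperplane across the vertices of an arrangement is the basic operation of \cite{SZ93}. The probabilistic step is a renormalization argument of a kind that is standard in percolation theory.

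Section 2 collects the facts on oriented matroids that we use. Section 3 proves Theorems~\ref{main} and~\ref{random}(a), and Section 4 proves Theorem~\ref{random}(b).

\section{Oriented matroids}

Our general reference is \cite{BLSWZ}. We mostly work with liftings, which are dual to extensions.

\subsection{Liftings}

Let $V=(v_p)_{p\in E}$ be a configuration of nonzero vectors spanning $\R^d$, with $|E|\ge d+2$. A \emph{circuit} is a nonzero linear dependence $\lambda\in\R^E$ of minimal support, up to positive scaling. We sometimes refer to a circuit by its support. A vector of \emph{heights} $h\in\R^E$ defines affine functions $\ell_p(x)=\ip{v_p}{x}-h_p$ and hyperplanes $H_p=\{\ell_p=0\}$. The hyperplanes of a basis $B\subseteq E$ meet in a \emph{vertex} $x_B$. For a circuit $\lambda$, the function $\sum\lambda_p\ell_p$ is constant, and we write $\sigma_h(\lambda)$ for its sign.

\begin{defn}\label{lift}
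A \emph{lifting} of $V$ is a function $\sigma$ from circuits to $\{+,-,0\}$ such that, for every spanning set $S$ of $d+2$ elements, $\sigma$ agrees with some $\sigma_h$ on the circuits contained in $S$. The liftings form a poset $\mc F(V)$, ordered pointwise by $0<+$ and $0<-$.
\end{defn}

Las Vergnas' theorem says that a sign function on cocircuits defines an extension if and only if it does so on every rank 2 contraction \cite[Thm.\ 7.1.8]{BLSWZ}. In rank 2, every extension can be obtained by adding a vector to any given realization. Hence the extension space of the dual of $V$ is the order complex of $\mc F(V)\setminus\{0\}$. In particular, $\mc F(V)$ depends only on the oriented matroid of $V$, and reorientation does not change it. A \emph{path} is a sequence of liftings in which consecutive terms are comparable.

For a basis $B$ and $p\notin B$, let $\sigma(B,p)=\sigma(\lambda)$, where $\lambda$ is the circuit in $B\cup\{p\}$ with $\lambda_p>0$. For $p\in B$ let $\sigma(B,p)=0$. Thus $\sigma_h(B,p)=\sign\ell_p(x_B)$. We say that $\sigma$ \emph{vanishes on} $A\subseteq E$ if it is zero on all circuits contained in $A$.

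\begin{prop}\label{basic}
Let $\sigma$ be a lifting.
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item Let $B$ be a basis and $\lambda$ a circuit with $\lambda_p\sigma(B,p)\ge0$ for all $p$. Then $\sigma(\lambda)=0$ if all these products are zero, and $\sigma(\lambda)=+$ otherwise.
\item If $\sigma$ vanishes on a spanning set $A$, then $\sigma(B,p)$ has the same value $\sigma(A,p)$ for all bases $B\subseteq A$. Moreover, $\sigma$ vanishes on $A\cup W$ if and only if $\sigma(A,p)=0$ for all $p\in W$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) is the orthogonality of the circuit $(\sign\lambda,-\sigma(\lambda))$ and the cocircuit $(\sigma(B,\cdot),+)$ of the lifted oriented matroid. For (b), the case $p\in A$ is clear. If $p\notin A$ and $B,B'\subseteq A$ differ by one exchange, then heights realizing $\sigma$ on $B\cup B'\cup\{p\}$ have $x_B=x_{B'}$. The last assertion follows from (a).
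\end{proof}

In particular, if $\sigma$ vanishes on two sets whose intersection spans, then it vanishes on their union.

\subsection{Exotic liftings}

The liftings $\sigma_h$ are called \emph{coherent}. The nonzero ones form the face poset of a sphere of dimension $|E|-d-1\ge1$, so they lie in one component of $\mc F(V)\setminus\{0\}$. A nonzero lifting in any other component is \emph{exotic}. This notion depends only on the oriented matroid, because $\sigma_h$ does when $h$ has a single nonzero entry.

Replacing the zeros of a lifting by the values of $\sigma_h$, for generic $h$, gives a lifting above it. So every component contains a lifting with no zeros. We use the following theorem of Liu, and nothing from its proof.

\begin{thm}[\cite{Liu20}]\label{liu}
There is a realizable uniform oriented matroid of corank 3 and rank $\rho\ge2$ whose extension space is disconnected.
\end{thm}

\subsection{Lexicographic extensions}

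We need a simultaneous form of Las Vergnas' lexicographic extensions \cite[Sec.\ 7.2]{BLSWZ}. Let $\chi$ be a uniform chirotope of rank $\rho$ on a set $A$, and fix distinct $a_1,\dots,a_\rho\in A$. Let $X$ be a matrix with columns $x_t\in\R^\rho$, $t\in T$, all of whose square minors are nonzero. Define an alternating function on $A\sqcup T$ by
\[
\chi^X(t_1,\dots,t_j,Z)=\sign\det(x_{t_l,i_q})_{l,q\le j}\cdot\chi(a_{i_1},\dots,a_{i_j},Z).
\]
Here $Z$ is a tuple of $\rho-j$ elements of $A$, and $i_1<\dots<i_j$ are the first $j$ indices with $a_i\notin Z$.

\begin{prop}\label{lex}
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item If $(z_a)$ realizes $\chi$, then adding the vectors $\sum_i\xi^ix_{t,i}z_{a_i}$ realizes $\chi^X$ for all small $\xi>0$.
\item $\chi^X$ is always a uniform chirotope.
\item If $\chi$ has disconnected extension space, then so does $\chi^X$.
\end{enumerate}
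\end{prop}

\begin{proof}
(a) Expand a determinant multilinearly. The unique term of lowest order in $\xi$ has the sign given by $\chi^X$.

(b) It suffices to check the three-term Grassmann--Pl\"ucker relations \cite[Thm.\ 3.6.2]{BLSWZ}. Each of them lives on a set of $\rho+2$ elements, consisting of $j$ elements of $T$ and a set $Z\subseteq A$. On this set, $\chi^X$ uses only the restriction of $\chi$ to $Z$ together with the first $j$ elements $a_i\notin Z$ (or all of them, if there are fewer). That restriction has corank at most 2, so it is realizable. Extend a realization generically to $A$ and apply (a).

(c) Deleting $T$ is an order-preserving map from the extensions of $\chi^X$ to those of $\chi$. Each uniform extension $\chi_1$ of $\chi$ is the image of $\chi_1^X$, so the image meets every component.
\end{proof}

\section{Main proof}

Fix $d\ge3$. By Theorem~\ref{liu} and Proposition~\ref{lex}, some configuration in general position in $\R^d$ has an exotic lifting $\omega$ with no zeros. Call this configuration the \emph{model}, and write its ground set as $A_*\cup\{e\}$. Then $k=|A_*|\ge d+2$, since on $d+2$ elements all liftings are coherent. From now on the vectors of $V$ have length 1, and $\Ball(x,s)$ denotes a closed ball.

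\subsection{Rods and pins}

Let $0<\gamma\le1/2$ be a constant to be chosen later, and put $\eta=\gamma^3/100$. A set $A\subseteq E$, labeled by $A_*$, is a \emph{rod} with unit \emph{axis} $w$ if two conditions hold. First, $A$ together with $w$ has the oriented matroid of the model, with $w$ in the role of $e$. Second, each $(d-1)$-subset $D\subseteq A$ is orthogonal to a unit vector $w_D$ with $|w_D-w|<\eta$.

An element $p\notin A$ is \emph{transversal} to the rod if $|\ip{v_p}{w}|\ge\gamma$. Put $\iota_p=\sign\ip{v_p}{w}$. Then $\ip{\iota_pv_p}{w_D}>0$ for all $D$, so $A$ together with $\iota_pv_p$ again has the oriented matroid of the model. We use this identification throughout.

Being a rod with axis $w$ is an open condition. To see that rods exist, change coordinates and rescale so that the model has $v_e=e_d$ and $v_a=y_a+z_ae_d$, with unit vectors $y_a\perp e_d$. Any $d-1$ of the $y_a$ are independent; in particular, no two are parallel. For small $\theta>0$, the vectors $y_a+\theta z_ae_d$, normalized, form a rod with axis $e_d$. So for each rotation $O$ there are rods with axis $Oe_d$ arbitrarily close to $(Oy_a)_{a\in A_*}$.

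\begin{defn}
Fix heights $h$. A \emph{pin} with \emph{center} $x$ and \emph{size} $s>0$ consists of a rod $A$, with axis $w$, and a nonempty set $W\subseteq E\setminus A$ satisfying the following.
\begin{enumerate}\renewcommand{\labelenumi}{(P\arabic{enumi})}
\item Every vertex $x_B$ with $B\subseteq A$ lies within $\eta s$ of $x$.
\item Each $p\in W$ is transversal, and $H_p$ contains a point $x+t_pw$ with $|t_p|\le s/2$. For distinct $p,q\in W$ we have $|t_p-t_q|\ge\gamma s$.
\item For $q\notin A\cup W$, the hyperplane $H_q$ misses $\Ball(x,3s)$.
\end{enumerate}
A circuit is \emph{special} for the pin if it lies in $A\cup\{p\}$ for some $p\in W$. Pins with the same labeled rod $A$ and the same $W$ are regarded as equal.
\end{defn}

Given a family $\mc P$ of pins, let $\sigma^{\mc P}$ agree with $\omega$ on the special circuits of each pin, and with $\sigma_h$ on all other circuits.

\begin{prop}\label{insert}
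Suppose that none of the sets $A\cup W$ in $\mc P$ contains another. Then special circuits of different pins share at most $d-1$ elements, and $\sigma^{\mc P}$ is a lifting.
\end{prop}

\begin{proof}
We begin with an estimate for one pin. Let $D\subset B\subseteq A$ with $|D|=d-1$ and $|B|=d$, and let $p\in W$. Translate the hyperplanes of $B$ by $tw$, where $t\in\{0,s,-s\}$. The line cut out by $D$ then contains $x_B+tw+(t_p-t)w_D$, which is within $3\eta s$ of $x+t_pw\in H_p$. Since $|\ip{v_p}{w_D}|\ge\gamma/2$, the vertex $y$ of $D\cup\{p\}$ satisfies
\begin{equation}\label{near}
|y-(x+t_pw)|\le9\eta s/\gamma<\gamma^2s.
\end{equation}

Each special circuit has $d+1$ elements, and any $d$ of them form a basis. By (P1) and \eqref{near}, the vertex of this basis lies in $\Ball(x,s)$. Suppose that special circuits of two pins share $d$ elements, and that the sizes satisfy $s'\le s$. Then $\Ball(x,s)$ meets $\Ball(x',s')$, so all hyperplanes of the second pin meet $\Ball(x,3s)$. Now (P3) gives $A'\cup W'\subseteq A\cup W$, a contradiction. This proves the first assertion. It also shows that a set $S$ of $d+2$ elements contains special circuits of at most one pin.

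We now verify Definition~\ref{lift} for a set $S$ containing a special circuit of $(A,W)$. If $S\subseteq A\cup\{p\}$ with $p\in W$, we use the fact that $\omega$ is a lifting. Suppose next that $S=C\cup\{q\}$ with $C\subseteq A$ and $q\notin A\cup W$. Then $\sigma^{\mc P}(B,q)=\sign\ell_q(x)$ for all bases $B\subset C$. So we realize the sign of the circuit $C$ and move $H_q$ far away on the appropriate side.

In the remaining case, $S=B\cup\{p,q\}$ with $B\subseteq A$, $p\in W$ and $q\notin A$. Translate the hyperplanes of $B$ by $\omega(B,e)sw$. At the new vertex of $B$, the function $\iota_p\ell_p$ has sign $\omega(B,e)$. The same holds for $q$ if $q\in W$. If $q\notin W$, the sign of $\ell_q$ at this vertex is unchanged, by (P3).

Every other circuit in $S$ lies in some $D\cup\{p,q\}$ and is not special. Its sign is determined by $\ell_q$ at the vertex of $D\cup\{p\}$. By \eqref{near}, this vertex is less than $\gamma^2s$ from $x+t_pw$, both before and after the translation. By (P2) or (P3), $H_q$ is at least $\gamma^2s$ from that point. So the sign is unchanged, and the translated hyperplanes realize $\sigma^{\mc P}$ on $S$.
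\end{proof}

\subsection{Degenerations of a pin}

Write a lifting of the model as $(\alpha,f)$, where $\alpha$ is its restriction to $A_*$ and $f(B)$ is its value at $(B,e)$ for bases $B\subseteq A_*$. Maxima and minima of signs are taken in the total order $-,0,+$.

\begin{prop}\label{lattice}
If $(\alpha,f)$ and $(\alpha,g)$ are liftings of the model, then so are $(\alpha,\max(f,g))$ and $(\alpha,\min(f,g))$. Both operations are order-preserving for the order of Definition~\ref{lift}.
\end{prop}

\begin{proof}
Let $C\subseteq A_*$ have $d+1$ elements. The value of $\alpha$ on $C$ determines the hyperplanes of $C$ up to translation and positive dilation. The possible restrictions of $f$ to the bases in $C$ are thus obtained by sliding the single hyperplane $H_e$, and so they are totally ordered. Hence on $C\cup\{e\}$ each of the new functions equals $f$ or $g$.

For the second assertion, let $a'\in\{0,a\}$ and $b'\in\{0,b\}$ be signs. Checking the three values of $\max(a,b)$ shows that $\max(a',b')\in\{0,\max(a,b)\}$. The minimum is symmetric.
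\end{proof}

Fix $\mc P$ as in Proposition~\ref{insert}. A lifting is \emph{intact} if it is joined to $\sigma^{\mc P}$ by a path in which no term vanishes on the rod of a pin in $\mc P$. A \emph{degeneration} is a lifting $\tau$ that lies below or equals an intact lifting. A circuit $\lambda$ \emph{encloses} a point $x$ if $\lambda_q\ell_q(x)>0$ for all $q$ in its support.

\begin{prop}\label{rules}
Let $\tau$ be a degeneration, and let $(A,W)\in\mc P$ have center $x$.
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item If $\tau$ vanishes on $A$, then it vanishes on $A\cup W$, and $\tau(A,q)\in\{0,\sign\ell_q(x)\}$ for every transversal $q\notin A\cup W$.
\item Let $\lambda$ be a circuit enclosing $x$, whose support $C$ consists of transversal elements outside $A\cup W$. If $\tau(\lambda)=0$, then $\tau$ vanishes on $A\cup W\cup C$.
\end{enumerate}
\end{prop}

\begin{proof}
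For a lifting $\sigma$ of $V$ and a transversal element $q$, put $f_q(B)=\iota_q\sigma(B,q)$ for bases $B\subseteq A$. Let $\Phi$ be any expression built from the $f_q$ using $\max$ and $\min$. By Proposition~\ref{lattice}, $\sigma\mapsto(\sigma|_A,\Phi)$ is an order-preserving map to the liftings of the model. It sends a path with no term vanishing on $A$ to a path of nonzero liftings. At $\sigma^{\mc P}$ we have $f_p=\omega(\cdot,e)$ for $p\in W$. For $q\notin A\cup W$, the function $f_q$ is the constant $\iota_q\sign\ell_q(x)$, by (P3) and Proposition~\ref{insert}.

(a) Suppose that $\Phi$ sends $\sigma^{\mc P}$ to $\omega$. Then it sends every intact lifting to an exotic one. By Proposition~\ref{basic}(b), it sends $\tau$ to a pair $(0,\text{constant})$, which is coherent. A coherent lifting below an exotic one is zero, so $\Phi=0$ at $\tau$. Taking $\Phi=f_p$ with $p\in W$ proves the first claim. For the second, take $\Phi=\min(f_p,f_q)$ if $f_q=+$ at $\sigma^{\mc P}$, and $\Phi=\max(f_p,f_q)$ otherwise.

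(b) Split $C$ into $C^+$ and $C^-$ according to the sign of $\iota_q\lambda_q$. Both parts are nonempty because $\sum\lambda_q\ip{v_q}{w}=0$. Fix $p\in W$ and put
\[
F=\min_{q\in C^+}f_q,\qquad G=\max_{q\in C^-}f_q,\qquad\Phi=\max(G,\min(F,f_p)).
\]
At $\sigma^{\mc P}$ we have $F=+$ and $G=-$. So $\Phi$ sends $\sigma^{\mc P}$ to $\omega$, while $G$ sends it to a lifting above the coherent lifting $(0,-)$.

At $\tau$, the function $F$ is pointwise at most $G$. Indeed, if $F(B)$ exceeded $G(B)$, all products $\lambda_q\tau(B,q)$ would be nonnegative and one would be positive, contradicting Proposition~\ref{basic}(a). Hence $\Phi=G$ at $\tau$. If $\tau$ did not vanish on $A$, its image would be both exotic and non-exotic. So $\tau$ vanishes on $A$. By (a), it vanishes on $A\cup W$, and $\lambda_q\tau(A,q)\ge0$ for all $q\in C$. Proposition~\ref{basic}(a) forces all these products to be zero.
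\end{proof}

\subsection{Frames}

Let $\Delta$ be a regular simplex with unit edges and vertices $P_0=0,P_1,\dots,P_d$, indexed modulo $d+1$. Put $w_i=P_{i+1}-P_i$. Choose rotations $O_i$ with $O_ie_d=w_i$ such that the vectors $y_{i,a}=O_iy_a$ satisfy $\ip{y_{i,a}}{P_j-P_i}\ne0$ for $j\ne i,i+1$. We place a rod near each $P_i$, pointing at the next one.

\begin{prop}\label{frame}
For every sufficiently small $s>0$ there are $\gamma,\beta\in(0,s]$, points $x_i\in\Ball(P_i,s)$, and nonempty open sets $U_{i,a}$ of unit vectors, as close to $y_{i,a}$ as desired, with the following property. Let $A_0,\dots,A_d$ be disjoint, with $A_i$ consisting of one vector from each $U_{i,a}$. Suppose that the hyperplanes of $A_i$ pass within $\beta$ of $x_i$, and that all hyperplanes outside $\bigcup A_i$ miss the balls $\Ball(P_j,4s)$. Then each $(A_i,A_{i-1})$ is a pin with axis $w_i$, center $x_i$ and size $s$.
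\end{prop}

\begin{proof}
For small $s$, the hyperplane through $P_i$ with normal $y_{i,a}$ misses $\Ball(P_j,4s)$ for $j\ne i,i+1$. It contains $P_{i+1}$ but not $P_{i+2}$, so $\ip{y_{i,a}}{w_{i+1}}\ne0$. When moved to pass through $x_i$, it meets the line $x_{i+1}+tw_{i+1}$ at
\[
t=\ip{y_{i,a}}{x_i-x_{i+1}}\,/\,\ip{y_{i,a}}{w_{i+1}}.
\]
As $a$ varies, these are distinct linear functions of $x_i-x_{i+1}$, all vanishing at $P_i-P_{i+1}$. For generic $x_i$ very close to $P_i$, their values are distinct and less than $s/2$ in absolute value. Choose $\gamma$ so that the inequalities in (P2), including transversality, hold strictly for these hyperplanes. Then choose rods close to $(y_{i,a})_a$, small neighborhoods $U_{i,a}$ of their vectors, and finally a small $\beta$. Conditions (P1)--(P3) follow by continuity.
\end{proof}

The same statement holds after applying a map $x\mapsto z+rx$ with $r>0$. We call the resulting $d+1$ pins a \emph{frame} with \emph{root} $z$ and \emph{scale} $r$. Its \emph{corners} are the points $z+rP_j$. We also write $F$ for the set $\bigcup A_i$ of elements of a frame $F$. From now on, $\mc P$ is a union of frames.

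\begin{prop}\label{collapse}
Suppose that a degeneration $\tau$ vanishes on one rod of a frame $F$ of $\mc P$. Then it vanishes on $F$. Moreover, $\tau(F,q)\ge0$ if $\ell_q$ is positive at some corner of $F$, and $\tau(F,q)\le0$ if $\ell_q$ is negative at some corner.
\end{prop}

\begin{proof}
By Proposition~\ref{rules}(a), vanishing on $A_i$ implies vanishing on $A_i\cup A_{i-1}$. Going around the frame shows that $\tau$ vanishes on $F$.

Rescale so that the corners are the $P_j$. Let $q\notin F$, and let $\ell_q$ be positive at some corner. If it is also negative at some corner, choose $i$ with $\ell_q(P_i)>0>\ell_q(P_{i+1})$. Then $|\ip{v_q}{w_i}|\ge8s\ge\gamma$. If $\ell_q$ is positive at all corners, choose any $i$ with $|\ip{v_q}{w_i}|\ge\gamma$; one exists because the $w_i$ span and $s$ is small. In both cases $\ell_q(x_i)>0$, and Proposition~\ref{rules}(a) gives $\tau(F,q)\ge0$. The other inequality is symmetric.
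\end{proof}

Say that a frame $F$ \emph{drags} a frame $F'$ if every degeneration vanishing on $F$ vanishes on $F\cup F'$. This relation is transitive. The next proposition is how we establish it.

\begin{prop}\label{link}
Let a degeneration $\tau$ vanish on a union $G$ of frames of $\mc P$. Let $C$ be a circuit of $d+1$ elements, belonging to no frame, with $|\ip{v_q}{w_0}|\ge\gamma$ for all $q\in C$. Suppose that each $H_q$, $q\in C$, has corners of frames of $G$ on both sides. If $C$ encloses the root of a frame $F'$ of $\mc P$, then $\tau$ vanishes on $G\cup F'$.
\end{prop}

\begin{proof}
Proposition~\ref{collapse} gives $\tau(G,q)=0$ for $q\in C$, so $\tau$ vanishes on $G\cup C$. The circuit also encloses the center of the pin of $F'$ at its root. By Propositions~\ref{rules}(b) and~\ref{collapse}, $\tau$ vanishes on $C\cup F'$. Since $C$ spans, the result follows.
\end{proof}

\subsection{A random arrangement}\label{setup}

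We choose the remaining constants in the following order. They depend only on $d$ and the model.

\begin{enumerate}
\item Choose orthonormal $u_1,u_2$ such that each of $\ip{u_1}{\cdot}$ and $\ip{u_2}{\cdot}$ takes both signs on $P_1,\dots,P_d$ and is nonzero at all of them. A generic pair near the directions of $P_1-P_2$ and $P_1+P_2-2P_3$ will do. Fix $\kappa>0$ with $|\ip{u_i}{P_j}|>5\kappa$ for $j\ne0$. Put
\[
\Pi=\{0,\pm8u_1,\pm8u_2\},\qquad\Pi^+=\Pi\cup\{4u_2\},\qquad\mc U=\{u_1,u_2\}\cup\{y_{i,a}\}.
\]
By genericity, $\ip{y_{i,a}}{\pi-\pi'}\ne0$ for distinct $\pi,\pi'\in\Pi^+$.

\item Choose a generic vector $t$ of length $1/2$, and then $\Lambda\ge100$, so that
\begin{equation}\label{shift}
|\ip{u}{t+\pi-\pi'}|>20/\Lambda\qquad(u\in\mc U,\ \pi,\pi'\in\Pi).
\end{equation}

\item Choose a generic point $Q\in u_1^\perp$ in the interior of $\Delta$. Choose $b>0$ such that $\Ball_*=\Ball(Q,b)$ lies in the interior of $\Delta$, the width of $\Delta$ exceeds $4b$, and
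\begin{equation}\label{avoid}
|\ip{u}{Q-P_j}|>3b\qquad(u\in\mc U,\ (u,j)\ne(u_1,0)).
\end{equation}
Put $R=b/2000$ and $L=\max(8\Lambda+1,1/R)$.

\item Apply Proposition~\ref{frame} with $s\le\min(\kappa/10,R/(100d))$. Take the sets $U_{i,a}$ so close to $y_{i,a}$ that the strict inequalities and non-vanishing conditions above hold on their closures.

\item Choose a large integer $T$ and then a much larger constant $K$, as required in Section~\ref{growth}.

\item For $i=1,2$, choose $d+1$ unit vectors in general position very close to $u_i$, and small neighborhoods $U'_{i,0},\dots,U'_{i,d}$ of them. One vector from each neighborhood then gives a circuit of $d+1$ elements, whose signs $\varsigma_{i,0},\dots,\varsigma_{i,d}$ do not depend on the vectors. We require the strict inequalities above to hold with any $v\in U'_{i,l}$ in place of $u_i$, and also
\begin{equation}\label{narrow}
|v-u_i|<\min\{1/L,\ R/100,\ \kappa/(40\Lambda K)\}.
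\end{equation}
\end{enumerate}

Finally, choose $\varepsilon$ so that there are pairwise disjoint caps of radius $\varepsilon$, three inside each $U_{i,a}$ and one inside each $U'_{i,l}$. Let $V$ satisfy the hypothesis of Theorem~\ref{main}. From the caps in $U_{i,a}$, select one vector for a \emph{main frame} and two classes $Y_{i,a}$ and $Y'_{i,a}$ of exactly $m$ vectors each. From the cap in $U'_{i,l}$, select a class $X_{i,l}$ of exactly $m$ vectors. An \emph{$X_i$-circuit} has one element from each $X_{i,l}$. It satisfies the conditions on $C$ in the first hypothesis of Proposition~\ref{link}, since $w_0=P_1$ and $\gamma\le\kappa$.

The main frame has root $0$ and scale $1$. Its hyperplanes miss $\Ball_*$ by \eqref{avoid}. To \emph{park} any other hyperplane means to place it so that it meets the interior of $\Delta$ and misses $\Ball_*$ and all the balls $\Ball(P_j,4s)$. This is possible because the total diameter of these balls is less than the width of $\Delta$.

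If we park all hyperplanes outside the main frame and let $\mc P$ be that frame, then by Proposition~\ref{collapse} a degeneration vanishing on a rod is zero. So every lifting in the component of $\sigma^{\mc P}$ is intact. Its restriction to $A_1\cup\{p\}$, for $p\in A_0$, is therefore exotic, and the component contains no coherent lifting. This proves that $\mc F(V)\setminus\{0\}$ is disconnected for every $m\ge1$. By decreasing $c$, we may assume from now on that $m$ is large.

Park the hyperplanes that belong neither to the main frame nor to a class. Give the elements of the classes independent heights, each uniform among the values for which the hyperplane meets $\Ball_*$. By \eqref{avoid}, these hyperplanes miss the balls $\Ball(P_j,4s)$, except that some from the classes $X_{1,l}$ may meet $\Ball(0,4s)$. We will park those at the end.

\begin{prop}\label{corr}
Let $Z$ and $Z'$ be subsets of $\Ball_*$. Suppose that each random hyperplane meets each of them with probability at most $\theta\le1/2$, and can never meet both. If events $\mc A$ and $\mc A'$ depend only on the hyperplanes meeting $Z$ and $Z'$ respectively, then
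\[
\Prob(\mc A\cap\mc A')\le\Prob(\mc A)\Prob(\mc A')+2\theta\sqrt{\Prob(\mc A)\Prob(\mc A')}.
\]
\end{prop}

\begin{proof}
Consider one hyperplane. Up to additive constants, a function of what is seen in $Z$ and a function of what is seen in $Z'$ are functions $\varphi,\psi$ of the height with disjoint supports of measure at most $\theta$. Their covariance is $-\Ex\varphi\,\Ex\psi$. By Cauchy--Schwarz, $(\Ex\varphi)^2\le\frac{\theta}{1-\theta}\Var\varphi$, and likewise for $\psi$. So their correlation is at most $2\theta$ in absolute value. For independent pairs of random variables, the maximal correlation of the two sequences is the largest maximal correlation of a single pair \cite{Wit75}. This gives the claim.
\end{proof}

\subsection{Growing a collapse}\label{growth}

Put $r=1/m$. Define scales $R_j=\Lambda^{j-J}R$ for $0\le j\le J$, where $J\ge1$ is chosen so that $Kr\le R_0<\Lambda Kr$. The \emph{cross} at $(x,j)$ is the set of $y\in\Ball(x,LR_j)$ with $|\ip{u_i}{y-x}|\le R_j$ for $i=1$ or $i=2$.

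\begin{defn}
A set $\mc S$ of frames is a \emph{web} at $(x,j)$ if the following hold. Some frame of $\mc S$ has its root in $\Ball(x,R_j)$. For every family $\mc P$ containing $\mc S$, each frame of $\mc S$ drags each frame of $\mc P$ whose root lies in the cross at $(x,j)$.
\end{defn}

Let $\mc W_j(x)$ be the event that every class $X_{i,l}$ has an element $q$ with $\varsigma_{i,l}\ell_q(x)\in[2R_j,3R_j]$.

\begin{prop}\label{web}
Suppose that $\mc W_j(x)$ holds. Let $\mc S$ contain frames $F_\pi$, $\pi\in\Pi$, with roots in $\Ball(x+R_j\pi,R_j)$. Suppose that each frame of $\mc S$ drags all five of them whenever $\mc P$ contains $\mc S$. Then $\mc S$ is a web at $(x,j)$.
\end{prop}

\begin{proof}
The event $\mc W_j(x)$ supplies an $X_i$-circuit for $i=1,2$. Each of its hyperplanes separates the roots of $F_{8u_i}$ and $F_{-8u_i}$. If $y\in\Ball(x,LR_j)$ and $|\ip{u_i}{y-x}|\le R_j$, then \eqref{narrow} gives $|\ell_q(y)-\ell_q(x)|<2R_j$ for each $q$ in the circuit. So the circuit encloses $y$, and Proposition~\ref{link} applies.
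\end{proof}

We now describe the smallest webs. For a point $y$, put $y_\pi=y+R_0\pi$ for $\pi\in\Pi^+$. Let $\mc N(y)$ be the event that the hyperplanes meeting $\bigcup_\pi\Ball(y_\pi,2r)$ are exactly the following:
\begin{itemize}
\item for each $\pi\in\Pi$ and each $(i,a)$, one from $Y_{i,a}$ passing within $\beta r$ of $y_\pi+rx_i$;
\item for $\pi=4u_2$ and each $(i,a)$, one from $Y'_{i,a}$ passing within $\beta r$ of $y_\pi+rx_i$;
\item for each $(i,l)$, one element $q\in X_{i,l}$ with $\varsigma_{i,l}\ell_q(y)\in[\kappa r,2\kappa r]$.
\end{itemize}

Suppose that $\mc N(y)$ holds. For large $K$, a hyperplane from a class $Y_{i,a}$ or $Y'_{i,a}$ meets at most one of the six balls. The $X_i$-circuit in the list meets only the balls with $\pi\perp u_i$. For these $\pi$, \eqref{narrow} gives $\varsigma_{i,l}\ell_q(y_\pi)\in[\kappa r/2,5\kappa r/2]$. So this circuit encloses $y_\pi$. By the choice of $\kappa$ and $s$, its hyperplanes miss the balls $\Ball(y_\pi+rP_j,4sr)$ and have points $y_\pi+rP_j$ on both sides.

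We thus obtain six frames $F_\pi$ of scale $r$, with roots $y_\pi$. By Proposition~\ref{link}, $F_0$ and $F_\pi$ drag each other whenever both belong to $\mc P$. We call $F_{4u_2}$ the \emph{switch}. It will not belong to any web.

\begin{defn}
Let $\Ball(x,10R_j)\subseteq\Ball_*$. The point $x$ is \emph{$0$-good} if $\mc W_0(x)$ holds and $\mc N(x+\nu\Lambda rt)$ holds for some $\nu\in\{1,\dots,T\}$. For $j\ge1$, it is \emph{$j$-good} if $\mc W_j(x)$ holds and, for $t'=0$ or $t'=t$, all five points $x+R_j(t'+\pi)$, $\pi\in\Pi$, are $(j-1)$-good.
\end{defn}

We take $K\ge T\Lambda$. By induction, whether $x$ is $j$-good depends only on the hyperplanes meeting $\Ball(x,10R_j)$.

\begin{prop}\label{goodweb}
If $x$ is $j$-good, there is a web at $(x,j)$. For $j=0$ it consists of the frames $F_\pi$, $\pi\in\Pi$. For $j\ge1$ it is the union of the webs at the five points in the definition.
\end{prop}

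\begin{proof}
The case $j=0$ follows from Proposition~\ref{web}. For $j\ge1$, choose from the web at $x+R_j(t'+\pi)$ a frame $F_\pi$ with root within $R_{j-1}$ of that point. Each $\pi$ is orthogonal to $u_1$ or $u_2$, and $L\ge8\Lambda+1$. So the root of $F_\pi$ lies in the cross of the central web, and the root of $F_0$ lies in the cross of each of the five webs. Hence every frame in the union drags $F_0$, and $F_0$ drags every $F_\pi$. Now apply Proposition~\ref{web}.
\end{proof}

Call $x$ \emph{perfect} if it is $0$-good and is $j$-good with $t'=0$ for every $1\le j\le J$. We then choose its webs using $t'=0$, so that the web at $(x,0)$ is contained in the web at $(x,J)$.

\begin{prop}\label{perfect}
For suitable $T$ and $K$ and all large $m$, each point $x$ with $\Ball(x,10R)\subseteq\Ball_*$ is perfect with probability at least $1/2$.
\end{prop}

\begin{proof}
Let $p_j$ be the supremum, over points $x$ with $\Ball(x,10R_j)\subseteq\Ball_*$, of the probability that $x$ is not $j$-good. Define $q_j$ in the same way for the failure of $\mc W_j(x)$. Each height has density $1/(2b)$, so for large $K$,
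\[
q_j\le2(d+1)\exp(-K\Lambda^j/(2b))\le2^{-j}/1000.
\]

The event $\mc N(y)$ asks for one hyperplane in each of a bounded number of height intervals, each of length $2\beta/m$ or $\kappa/m$. It asks the other $O(m)$ hyperplanes to avoid sets of heights of measure $O(1/m)$. So $\Prob(\mc N(y))\ge c_0$ for large $m$, where $c_0>0$ does not depend on $T$ or $K$.

No random hyperplane can meet balls belonging to two different events $\mc N(x+\nu\Lambda rt)$. To see this, let its normal be near $u\in\mc U$, and consider balls indexed by $(\nu,\pi)$ and $(\nu',\pi')$ with $\nu\ne\nu'$. If $\ip{u}{\pi-\pi'}\ne0$, the centers differ by more than $4r$ in the normal direction once $K$ is large compared with $T$. If $\ip{u}{\pi-\pi'}=0$, they differ by at least $20r-\kappa r>4r$, by \eqref{shift} and \eqref{narrow}.

Proposition~\ref{corr} therefore applies to these events with $\theta=O(1/m)$. By Chebyshev's inequality, the probability that none of them holds is at most $(1+O(T/m))/(c_0T)$. Choosing $T$ large gives $p_0\le1/100$.

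Suppose that $\mc W_{j+1}(x)$ holds but $x$ is not $(j+1)$-good. Then for some $\pi,\pi'\in\Pi$, neither $x+R_{j+1}\pi'$ nor $x+R_{j+1}(t+\pi)$ is $j$-good. By \eqref{shift}, no random hyperplane can meet the balls of radius $10R_j$ around both points. Proposition~\ref{corr}, with $\theta=10R_j/b\le1/200$, gives
\[
p_{j+1}\le25\,(p_j^2+p_j/100)+q_{j+1}.
\]
By induction, $p_j\le1/100$ and $p_{j+1}\le p_j/2+q_{j+1}$ for all $j$. Hence $\sum p_j\le3/100$. The probability that $x$ is not perfect is at most $p_0+5\sum p_j+\sum q_j<1/2$.
\end{proof}

\subsection{Counting components}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Ball'=\Ball(Q+\frac R2u_1,\frac R{100})$. By Proposition~\ref{perfect}, we can fix the heights so that at least half of the volume of $\Ball'$ consists of perfect points. Let $I$ be a maximal set of such points at mutual distances greater than $20R_0$. Since $R_0<\Lambda K/m$, we have $|I|\ge cm^d$ for a constant $c>0$.

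Now park the hyperplanes $H_q$ from the classes $X_{1,l}$ that meet $\Ball(0,4s)$. For $x\in\Ball'$, each of them had $\ell_q(x)\in[0.4R,0.6R]$, by \eqref{narrow}. So it missed the balls $\Ball(x+R\pi,10R_{J-1})$, $\pi\in\Pi$, and was not used in $\mc W_J(x)$. The points of $I$ therefore remain perfect. The main frame is now a frame, and every other hyperplane has corners of it on both sides.

For $\Sigma\subseteq I$, let $\mc P_\Sigma$ consist of the main frame, the webs at $(x,J)$ for all $x\in I$, and the switch of $x$ for each $x\in\Sigma$. All the sets $A\cup W$ have $2k$ elements, and each determines its pin, because the classes are disjoint. So Proposition~\ref{insert} applies. The pins of a switch use only the classes $Y'_{i,a}$, so they belong to no web. Switches of different points of $I$ have no pin in common, since their vertices lie in disjoint balls.

The root $0$ of the main frame lies in the cross at $(x,J)$ for every $x\in\Ball'$. Hence each frame of each web drags the main frame. The switch of $x$ drags a frame of the web at $(x,0)$, and so it also drags the main frame. By Proposition~\ref{collapse}, a degeneration that vanishes on any rod of $\mc P_\Sigma$ vanishes on the main frame, and is therefore zero. It follows that every lifting in the component of $\sigma^{\mc P_\Sigma}$ in $\mc F(V)\setminus\{0\}$ is intact.

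Let $x\in\Sigma\setminus\Sigma'$. Choose a pin $(A,W)$ of the switch of $x$, and $p\in W$. Throughout the component of $\sigma^{\mc P_\Sigma}$, the restriction to $A\cup\{p\}$ is exotic. On the other hand, $\sigma^{\mc P_{\Sigma'}}$ agrees with $\sigma_h$ on $A\cup\{p\}$, by Proposition~\ref{insert}. So the $2^{|I|}$ liftings $\sigma^{\mc P_\Sigma}$ lie in distinct components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{random}(a)]
The row space of a Gaussian matrix is a uniformly random subspace, and so is its orthogonal complement. Thus $M^*$ is distributed as the oriented matroid of $n$ Gaussian vectors in $\R^d$. With probability tending to 1, the hypothesis of Theorem~\ref{main} holds with $m=\Omega(n)$. For the upper bound, each component contains a lifting with no zeros, which corresponds to a uniform oriented matroid of rank $d+1$ on $n+1$ elements. There are $2^{O(n^d)}$ of these \cite[Cor.\ 7.4.3]{BLSWZ}.
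\end{proof}

\section{Growing corank}

When the corank grows with $n$, the dual configuration need not be dense. Instead, we find Liu's example as a minor, placed so that all other elements can be added back. Constants in this section are unrelated to those of Section 3.

\subsection{Adding clones}

\begin{prop}\label{clone}
Let $V$ be in general position in $\R^d$, with $E=W\sqcup S$ and $o\in S$. Suppose that for each $(d-1)$-subset $D\subseteq W$, the sign of $\det(v_D,v_p)$ is the same for all $p\in S$. If $W\cup\{o\}$ has an exotic lifting, then so does $V$.
\end{prop}

\begin{proof}
All the sets $W\cup\{p\}$, $p\in S$, have the same oriented matroid. Let $\omega$ be an exotic lifting of it with no zeros, and order $S$ linearly. Define $\sigma$ by $\omega$ on circuits with at most one element of $S$. On any other circuit $\lambda$, put $\sigma(\lambda)=-\sign\lambda_q$, where $q$ is its last element in $S$.

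We check Definition~\ref{lift}. On a $(d+2)$-set with at most one element of $S$, we use $\omega$. If the set has at least three elements of $S$, every circuit in it has at least two. So $\sigma$ is realized by heights that vanish on $W$ and are positive and rapidly increasing on $S$. Otherwise the set is $B\cup\{p,q\}$ with $B\subseteq W$ and $p<q$ in $S$. Each circuit in it containing $p$ and $q$ has $\lambda_p\lambda_q<0$. Put $h=0$ on $B$. Take $0<h_p\ll h_q$ if $\omega(B,o)=-$, and $h_p\ll h_q<0$ if $\omega(B,o)=+$. These heights realize $\sigma$.

Consider the liftings whose restriction to every $W\cup\{p\}$ is exotic. This set contains $\sigma$, contains no coherent lifting, and is closed upward. Let $\tau$ lie below one of its members. If $\tau$ does not vanish on $W$, it belongs to the set. If it does, then its restriction to each $W\cup\{p\}$ is coherent and lies below an exotic lifting, so it is zero. Then $\tau=0$ by Proposition~\ref{basic}(b). The set is thus a union of components of $\mc F(V)\setminus\{0\}$.
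\end{proof}

\subsection{Planting a minor}

Let $L\subseteq\R^n$ be the row space of a Gaussian $r\times n$ matrix with columns $u_1,\dots,u_n$. Fix integers $\rho<k$. For disjoint $K,S\subseteq[n]$ with $|K|=k$ and $|S|=r-\rho$, put
\[
L[K,S]=\{x|_K:x\in L,\ x|_S=0\}.
\]
This is a uniformly distributed point of the Grassmannian $\Gr(\rho,k)$. It realizes the minor obtained by contracting $S$ and restricting to $K$.

\begin{prop}\label{plant}
Given $\rho$, $k$ and $C$, there is $r_0$ with the following property. Let $r_0\le r\le n-r_0$, and let $\Omega\subseteq\Gr(\rho,k)$ have measure $\mu\ge n^{-C}$. Let $\mc B$ be an event invariant under permuting coordinates. If $\Prob(\mc B\mid L[K,S]\in\Omega)\to0$ as $n\to\infty$, then $\Prob(\mc B)\to0$.
\end{prop}

\begin{proof}
The orthogonal complement of $L[K,S]$ in $\R^K$ is $L^\perp[K,[n]\setminus(K\cup S)]$. Passing to $L^\perp$ if necessary, we may assume $r\le n/2$. Fix $K$ and a set $S_0$ of $r-r_0$ other indices, and project along the vectors of $S_0$. Besides the vectors of $K$, this leaves $m\ge n/3$ independent Gaussian vectors in $\R^{r_0}$. Put $q=r_0-\rho$. Let $N$ count the $q$-subsets $S'$ of these vectors with $L[K,S_0\cup S']\in\Omega$, so that $\Ex N=\binom mq\mu$.

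Let $J\subseteq S'$ with $j=|J|\le r_0/2$, and condition on the vectors of $K$ and $J$. The orthogonal complement of the span of $S'$ is a uniformly random $\rho$-dimensional subspace of the complement of the span of $J$. So $L[K,S_0\cup S']$ is distributed as the span of $\rho$ independent $N(0,\Gamma_J)$ vectors in $\R^K$, where $\Gamma_J$ is the Gram matrix of the vectors of $K$ projected along $J$. Comparing Gaussian densities with isotropic ones shows that the conditional probability of $\Omega$ lies between $\mu/c_J$ and $c_J\mu$, where
\[
c_J=\bigl(\lambda_{\max}(\Gamma_J)/\lambda_{\min}(\Gamma_J)\bigr)^{k\rho/2}.
\]
The matrix $\Gamma_J$ is Wishart with $r_0-j$ degrees of freedom, so each diagonal entry of its inverse is the reciprocal of a $\chi^2_{r_0-j-k+1}$ variable. Hence $\Ex c_J^2<\infty$ if $r_0$ is large.

Given the vectors of $K$, disjoint sets $S'$ give independent events. There are $O(m^{2q-j})$ pairs of sets with $j$ common elements. Both events hold with probability $O(\mu^2)$ if $j\le r_0/2$, and with probability at most $\mu$ in any case. So for $r_0>2C$,
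\[
\Ex\Var(N\mid u_K)=O(m^{2q-1}\mu^2)+O(m^{2q-r_0/2}\mu)=o((\Ex N)^2).
\]
Also $\Ex(N\mid u_K)\ge\Ex N/c_\emptyset$. For fixed $\beta>0$, Chebyshev's inequality gives $\Prob(N<\beta\Ex N)\le\Prob(c_\emptyset>1/(2\beta))+o(1)$. By symmetry,
\[
\Prob(\mc B,\ N\ge\beta\Ex N)\le\frac{\Ex(N1_{\mc B})}{\beta\,\Ex N}=\frac1\beta\,\Prob(\mc B\mid L[K,S]\in\Omega)=o(1).
\]
The distribution of $c_\emptyset$ does not depend on $n$, so letting $\beta\to0$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{random}(b)}

Let $\chi$ be the chirotope of Theorem~\ref{liu}, of rank $\rho$ on a set $A$. Realize it by vectors $z_a$ with $z_{a_i}=e_i$ for $1\le i\le\rho$. Let $K=A\sqcup\{o\}\sqcup T_0$ with $|T_0|=\rho$. Fix vectors $x_t\in\R^\rho$, for $t\in T_0\cup\{o\}$, forming a matrix whose square minors are all nonzero.

Below we choose constants $C_1,\dots,C_4$ in order, depending only on these data. Put $\xi=n^{-C_2}$, $\delta=n^{-C_4}$ and $\Xi=\operatorname{diag}(\xi,\xi^2,\dots,\xi^\rho)$. Let $Z_0$ be the $\rho\times K$ matrix with columns
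\[
\xi^\rho\Xi^{-1}z_a\quad(a\in A),\qquad\delta x_o,\qquad x_t\quad(t\in T_0).
\]
Consider the matrices $Z$ that agree with $Z_0$ on $T_0$ and differ from it by at most $\delta^2$ in every other entry. Let $\Omega$ be the set of their row spaces. This is a box in a bounded part of a fixed chart of the Grassmannian, so its measure is at least $n^{-C}$ for some constant $C$.

Let $r_0$ be given by Proposition~\ref{plant}. The finitely many coranks $3\le n-r<r_0$ are covered by part (a). For the others, it suffices to prove that the extension space is disconnected with probability $1-o(1)$, conditionally on $L[K,S]\in\Omega$. Put $T=[n]\setminus(K\cup S)$ and $d=n-r$.

\emph{The contraction by $S$.} For $p\notin S$, let $\bar u_p\in\R^\rho$ be the component of $u_p$ orthogonal to the vectors of $S$. Before conditioning, these are independent Gaussian vectors, and they are independent of the components in the span of $S$. The conditioning concerns only the row space of the matrix $\bar u_K$. Write $\bar u_K=GZ$ with $Z$ as above and $G$ invertible. The Wishart matrix $\bar u_K\bar u_K^{\mathsf T}$ is independent of the row space, and $ZZ^{\mathsf T}$ and its inverse are bounded. So $\|G\|,\|G^{-1}\|\le n$ with probability $1-o(1)$.

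Put $x_t=G^{-1}\bar u_t$ for $t\in T$, and let $X$ have the columns $x_t$ for $t\in T\cup T_0\cup\{o\}$. With probability $1-o(1)$, all $|x_t|\le n^2$. A square minor of $X$ that uses a column $t\in T$ is a linear form $\ip{g}{x_t}$, whose coefficients are smaller minors. Given $G$ and the other columns, it is a centered Gaussian of standard deviation at least $|g|/n$. So it is smaller than $|g|n^{-\rho-2}$ in absolute value with probability at most $n^{-\rho-1}$. There are $O(n^\rho)$ minors. By induction on their size, with probability $1-o(1)$ they all lie between $n^{-C_1}$ and $n^{C_1}$ in absolute value.

Choose $C_2$ so large that the lowest-order terms dominate in the proof of Proposition~\ref{lex}(a). After multiplying by $\Xi$, we see that the vectors $\xi^\rho\Xi^{-1}z_a$ and $x_t$ realize $\chi^X$. All their maximal minors are at least $n^{-C_3}$ in absolute value, for some $C_3$. The vectors $G^{-1}\bar u_p$, with the one indexed by $o$ divided by $\delta$, differ from these by at most $\delta$ in each entry. So for large $C_4$ the contraction $M/S$ has chirotope $\pm\chi^X$. Its extension space is disconnected, by Proposition~\ref{lex}(c).

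\emph{The elements of $S$ are clones.} Let $V$ be a configuration in $\R^d$ with row space $L^\perp$, and put $W=A\cup T_0\cup T$. We have just shown that the restriction of $V$ to $W\cup\{o\}$ has an exotic lifting. Let $D\subseteq W$ have $d-1$ elements. Then $I=W\setminus D$ has $\rho$ elements, and we can write
\[
u_o=\sum_{p\in S}c_pu_p+\sum_{i\in I}c_iu_i.
\]
The numbers $\det(v_D,v_p)$ form the linear dependence among the $u_p$ supported on $S\cup I\cup\{o\}$. Hence $c_p=-\det(v_D,v_p)/\det(v_D,v_o)$ for $p\in S$. Cramer's rule in the contraction gives $|c_i|=O(\delta n^{2\rho+C_3})$ for $i\in I$. This is at most $n^{-4}$ if $C_4$ is large.

For $p\in S$, let $b_p$ be the unit vector in the span of $S$ that is orthogonal to the other vectors of $S$ and has $\ip{b_p}{u_p}>0$. The numbers $\ip{b_p}{u_q}$ with $q\notin S$ are standard Gaussians, also after conditioning. With probability $1-o(1)$, they are all at most $n$ in absolute value, and $|\ip{b_p}{u_o}|\ge n^{-2}$ for every $p\in S$. Then
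\[
\sign c_p=\sign\Bigl(\ip{b_p}{u_o}-\sum_{i\in I}c_i\ip{b_p}{u_i}\Bigr)=\sign\ip{b_p}{u_o},
\]
which does not depend on $D$. After reorienting some elements of $S$, Proposition~\ref{clone} applies to the partition of $[n]$ into $W$ and $S\cup\{o\}$. So $V$ has an exotic lifting, and the extension space of $M$ is disconnected. \qed

\end{document}
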